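\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathcal T}
\newcommand{\ls}{\lesssim}
\newcommand{\ep}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title[Unconditional uniqueness for the Zakharov system]
{Unconditional uniqueness of rough solutions of the Zakharov system
in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that solutions of the Zakharov system on $\R^d$ with values in
$H^s\times H^\ell\times H^{\ell-1}$ are determined by their initial data,
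with no auxiliary space-time norm assumed finite. For $d\ge4$ we show this
for continuous solutions at the critical regularity
$(s,\ell)=(\frac{d-3}2,\frac{d-4}2)$, and hence in the entire well-posedness
range of Candy, Herr and Nakanishi. For $d\le3$ we show it for bounded
solutions whenever $s>0$, $\ell>-\frac12$ and $s+\ell\ge0$. The last condition
is the one needed to define the nonlinearity, and equality is allowed.
This extends the theorem of Masmoudi and Nakanishi for the energy class.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the initial value problem for the Zakharov system
\begin{equation*}
(\mathrm Z)\qquad
\begin{cases}
i\partial_tu+\Delta u=nu,\\
\partial_t^2n-\Delta n=\Delta|u|^2,\\
(u,n,\partial_tn)(0)\in H^s(\R^d)\times H^\ell(\R^d)\times H^{\ell-1}(\R^d),
\end{cases}
\end{equation*}
with $u$ complex valued and $n$ real valued. It was introduced in \cite{Z} to
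describe Langmuir waves in a plasma. Smooth solutions conserve the mass
$\|u\|_2^2$ and the energy
\[
\int_{\R^d}|\nabla u|^2+\tfrac12\big||\nabla|^{-1}\partial_tn\big|^2
+\tfrac12n^2+n|u|^2\,dx,
\]
so the energy class corresponds to $(s,\ell)=(1,0)$. The system has no exact
scaling symmetry. The critical pair in the sense of \cite{GTV} is
\[
(s_d,\ell_d)=\Big(\frac{d-3}2,\frac{d-4}2\Big).
\]

The local theory for (Z) was developed in
\cite{OT,BC,GTV,BHHT,BH,BGHN,KaTs}, among other works. For $d\ge4$, Candy,
Herr and Nakanishi \cite{CHN} proved that the problem is locally well-posed
with an analytic flow map if and only if
\begin{equation}\label{range4}
\begin{gathered}
\ell\ge\tfrac d2-2,\qquad
\max\big\{\ell-1,\tfrac\ell2+\tfrac{d-2}4\big\}\le s\le\ell+2,\\
(s,\ell)\ne(\tfrac d2,\tfrac d2-2),\ (\tfrac d2,\tfrac d2+1).
\end{gathered}
\end{equation}
(They take $|\nabla|^{-1}\partial_tn\in H^\ell$, which is more restrictive at
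low frequencies.) The lowest point of this region is $(s_d,\ell_d)$. For
$d\le3$, Sanwal \cite{S} obtained local well-posedness when
\begin{equation}\label{range3}
\ell>-\tfrac12,\qquad \max\big\{\ell-1,\tfrac\ell2+\tfrac14\big\}<s<\ell+2.
\end{equation}

These solutions are constructed by iteration, and their uniqueness is asserted
among functions for which some additional space-time norm is finite. For
$d\le3$ this is a Fourier restriction norm. In \cite[Theorem 1.2]{CHN} the
condition is
\begin{equation}\label{aux}
u\in L^2_{t,\mathrm{loc}}W_x^{\frac{d-3}2,\frac{2d}{d-2}}.
\end{equation}
The system itself, however, makes sense in distributions as soon as
\begin{equation}\label{sense}
s\ge0,\qquad s+\ell\ge0.
\end{equation}
One should therefore ask whether it has solutions of the same Sobolev
regularity that the iteration does not see. Following Kato \cite{K}, one speaks
of \emph{unconditional uniqueness} when there are none.

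For (Z) in dimensions $d\le3$, unconditional uniqueness in the energy class is
due to Masmoudi and Nakanishi \cite{MN}. The periodic problem was treated by
Kishimoto \cite{Ki}. For $d\ge4$, Sobolev embedding makes \eqref{aux} automatic
when $s\ge\frac{d-1}2$, which is one derivative above $s_d$. The energy class in
$d=4$ is studied in \cite{BGHN,GN2}. We know of no earlier result that reaches
the critical pair for $d\ge4$, or the line $s+\ell=0$ for $d=2,3$.

There are two obstacles. The first is the interaction of two high frequencies
in $nu$ that produces a low frequency. The second is that, for $d\le3$ and
$\ell<0$, the estimates of the local theory require both components to behave
like free waves. For a general solution this is known only on very short time
intervals, and an improvement for either component seems to presuppose one
for the other.

We obtain the following results.

\begin{enumerate}
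\item For $d\ge4$, unconditional uniqueness holds at $(s_d,\ell_d)$, and thus
at every point of \eqref{range4}. For data in this class we can even allow the
Schr\"odinger component of the solution to lie only in $L^\infty_tL^2_x$ if
$d\ge5$, or in $L^\infty_tH_x^\sigma$ with some $\sigma>0$ if $d=4$. See
Theorem \ref{thmA}. The potential $n$ varies much more slowly in time than a
Schr\"odinger wave of the same frequency. This yields a linear estimate that
remains valid at negative regularity, where the Strichartz norms of a general
solution are finite from the start.

\item For $d\le3$, unconditional uniqueness holds in
$L_t^\infty(H^s\times H^{-s}\times H^{-s-1})$ for every $0<s<\frac12$. See
Theorem \ref{thmB}. This covers every point of \eqref{range3} that satisfies
\eqref{sense}. The main step is a bootstrap on the length of the time intervals
on which a dyadic piece of the solution behaves like a free wave. We alternate
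between the two equations. For the piece of $u$ at frequency $N$, this length
improves from $N^{-3/2-s}$ to $N^{-2s-\ep}$ and then to $N^{-\ep}$.
\end{enumerate}

For $d\le3$ our proof does not cover the boundary cases $s=0$ and
$\ell=-\frac12$. We make no assertion of non-uniqueness outside the stated
ranges.

Several ingredients are borrowed. The non-resonance of unbalanced interactions
was exploited through normal forms in \cite{GN1,BGHN} and through temporal
frequencies in \cite{CHN}, and Lemma \ref{unbal} is a variant of the latter
argument. For the resonant interactions in $d\le3$ we use a theorem of Bejenaru
and Herr \cite{BH}. The strategy of upgrading a general solution to a dispersive
space appears in \cite{Zh,MN}. Time intervals that depend on the frequency are
familiar from \cite{BGT,KoTz,IKT}, and for the use of quadratic variation norms
we refer to \cite{HHK}. Estimating the difference of two solutions by
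paraproducts, in a Besov norm weaker than that of the data, is the technique of
\cite{FT,P,BCLPZ}.

\subsection*{Organization of the paper}
Section \ref{sec2} sets up the function spaces and proves the linear and
trilinear estimates. The theorems are stated in Section \ref{sec3}. Section
\ref{sec4} treats $d\ge4$ and Section \ref{sec5} treats $d\le3$.

\section{Notation and Preliminaries}\label{sec2}

\subsection{Notation}
The symbol $A\ls B$ stands for $A\le CB$, with $C$ independent of the
frequencies and time intervals involved, and $A\sim B$ for $A\ls B\ls A$. Mixed
norms $L^qL^r$ are taken first in space and then in time. Outside Section
\ref{sec3}, all time intervals are compact and have length at most $\frac12$.
We put $D=|\nabla|$ and $\Lambda=(1-\Delta)^{1/2}$.

The letters $K,M,N$ denote dyadic integers $1,2,4,\dots$. Fix an even smooth
function $\chi$ with values in $[0,1]$, equal to $1$ on $[-1,1]$ and supported in
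$[-2,2]$. Let $P_{\le N}=\chi(D/N)$, $P_1=P_{\le1}$, and
$P_N=P_{\le N}-P_{\le N/2}$ for $N\ge2$. We write $f_N=P_Nf$. A function
\emph{has frequency $N$} if its spatial Fourier transform is supported in
$\{N/2\le|\xi|\le2N\}$, or in $\{|\xi|\le2\}$ when $N=1$. For $\mu>0$ let
\[
e_\mu(N,N')=\min\{N/N',N'/N\}^\mu.
\]
Note that $e_\mu(N,N')e_\mu(N',N'')\le e_\mu(N,N'')$. We fix the exponents
\[
r=\begin{cases}2d,&d\le3,\\ \frac{2d}{d-2},&d\ge3,\end{cases}
\qquad\quad \kappa=\frac dr=\max\Big\{\frac12,\frac d2-1\Big\}.
\]

Both nonlinearities will be estimated through the form
\[
\T_I(f,g,h)=\int_I\int_{\R^d}fg\bar h\,dx\,dt,
\]
which satisfies $\overline{\T_I(f,g,h)}=\T_I(\bar f,h,g)$. We write
$N_1\ll N_2$ if $64N_1\le N_2$. The pair $(N_1,N_2)$ is \emph{unbalanced} if
$N_1\ll N_2$ or $N_2\ll N_1$, and \emph{balanced} otherwise.

Suppose that $f,g,h$ have frequencies $K,N_1,N_2$. If the form is nonzero, then
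$K\ls\max\{N_1,N_2\}$, and $K\sim\max\{N_1,N_2\}$ in the unbalanced case.
Bernstein's inequality gives
\begin{equation}\label{triv}
|\T_I(f,g,h)|\ls|I|K^{d/2}
\|f\|_{L^\infty L^2}\|g\|_{L^\infty L^2}\|h\|_{L^\infty L^2}.
\end{equation}

\subsection{Function spaces}
For $f:I\to L^2(\R^d)$ define
\[
\|f\|_{V^2(I)}=\sup_{t\in I}\|f(t)\|_2+\sup_{t_0<\dots<t_k\text{ in }I}
\Big(\sum_{j=1}^k\|f(t_j)-f(t_{j-1})\|_2^2\Big)^{1/2}.
\]
We use the norms
\begin{align*}
\|u\|_{S(I)}&=\|e^{-it\Delta}u\|_{V^2(I)}+\|u\|_{L^2(I;L^r)},\\
\|Z\|_{W(I)}&=\|e^{-itD}Z\|_{V^2(I)},\\
\|n\|_{Y_K(I)}&=\|n\|_{L^\infty(I;L^2)}+K^{-1}\|\partial_tn\|_{L^\infty(I;L^2)}.
\end{align*}
They decrease when $I$ shrinks, and the operators $P_N$ are uniformly bounded
on them. For $F\in L^1(I;L^2)$ set
\[
\|F\|_{S^*(I)}=\sup_{\|v\|_{S(I)}\le1}\Big|\int_I\langle F,v\rangle_{L^2}\,dt\Big|,
\]
and define $\|F\|_{W^*(I)}$ in the same way. Both are at most $\|F\|_{L^1L^2}$.

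\begin{lem}[Quadratic variation]\label{V2}
Let $f:I\to L^2$.
\begin{enumerate}
\item[(a)] If $I$ is the union of consecutive closed intervals
$J_1,\dots,J_k$, then $\|f\|_{V^2(I)}^2\ls\sum_i\|f\|_{V^2(J_i)}^2$, uniformly in $k$.
\item[(b)] If $f$ is Lipschitz, then
$\|f\|_{V^2(I)}^2\ls\|f\|_{L^\infty L^2}
\big(\|f\|_{L^\infty L^2}+\|\partial_tf\|_{L^1L^2}\big)$.
\item[(c)] Extend $f$ by zero, and let $\hat f$ be its Fourier transform in
time. For $h,L>0$,
\[
\|f(\cdot+h)-f\|_{L^2L^2}\ls h^{1/2}\|f\|_{V^2(I)},\qquad
\|\hat f\|_{L^2(|\tau|\ge L;L^2)}\ls L^{-1/2}\|f\|_{V^2(I)}.
\]
\end{enumerate}
\end{lem}

\begin{proof}
(a) Fix a partition. The increments over intervals contained in some $J_i$ are
controlled by the variation on $J_i$. We bound each remaining increment by
$\|f(t_j)\|_2+\|f(t_{j-1})\|_2$. Each $J_i$ contains an endpoint of at most two
of these remaining increments, and (a) follows.

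(b) Bound one factor of each squared increment by $2\|f\|_{L^\infty L^2}$, and
sum the other.

(c) The square of the first norm is
\[
\int_0^h\sum_{j\in\mathbb Z}\|f(t+jh+h)-f(t+jh)\|_2^2\,dt\ls h\|f\|_{V^2(I)}^2.
\]
Now apply Plancherel's theorem and average over $0<h<2/L$. The average of
$|e^{ih\tau}-1|^2$ is at least $1$ when $|\tau|\ge L$.
\end{proof}

\subsection{Strichartz estimates}
Define $q\in[2,\infty]$ by $\frac2q+\frac dr=\frac d2$. The pair $(q,r)$ is
admissible, and it is the endpoint pair when $d\ge3$. The Strichartz estimates
\cite{KT} and H\"older's inequality in time give, for $t_*\in I$,
\begin{equation}\label{str}
\Big\|e^{it\Delta}f+\int_{t_*}^te^{i(t-t')\Delta}G(t')\,dt'
\Big\|_{L^\infty(I;L^2)\cap L^2(I;L^r)}\ls\|f\|_2+\|G\|_{L^2(I;L^{r'})}.
\end{equation}

\begin{lem}[Linear estimates]\label{lin}
Let $I=[t_-,t_+]$, $u,Z\in C(I;L^2)$ and $F,G\in L^1(I;L^2)$. If
$(i\partial_t+\Delta)u=F$ and $(i\partial_t+D)Z=G$, then
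\[
\|u\|_{S(I)}\ls\|u(t_-)\|_2+\|F\|_{S^*(I)},\qquad
\|Z\|_{W(I)}\ls\|Z(t_-)\|_2+\|G\|_{W^*(I)}.
\]
\end{lem}

\begin{proof}
The increment of $e^{-it\Delta}u$ over $[t_{j-1},t_j]$ is
$-i\int_{t_{j-1}}^{t_j}e^{-it\Delta}F\,dt$. By duality, the $\ell^2$ sum of the
increments equals $|\int_I\langle F,v\rangle\,dt|$ for some
\[
v=\sum_j1_{[t_{j-1},t_j)}(t)\,e^{it\Delta}g_j,\qquad\sum_j\|g_j\|_2^2=1.
\]
The step function $e^{-it\Delta}v$ has $V^2$ norm at most $3$, and
$\|v\|_{L^2L^r}\ls1$ by \eqref{str}. This bounds $\|e^{-it\Delta}u\|_{V^2}$. The
same argument bounds $\|Z\|_W$.

For the $L^2L^r$ norm, pair the Duhamel term with $H\in L^2(I;L^2\cap L^{r'})$.
The result has modulus $|\int_I\langle F,v\rangle\,dt|$, where
$v(t)=\int_t^{t_+}e^{i(t-t')\Delta}H(t')\,dt'$. Apply \eqref{str} on $I$, and
also on each interval of a partition, summing the squares. This gives
$\|v\|_{S(I)}\ls\|H\|_{L^2L^{r'}}$, as required.
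\end{proof}

\subsection{Nonlinear estimates}
For $s\ge0$, the product of $n\in H^{-s}$ and $u\in H^s$ is the distribution
$\phi\mapsto\langle n,u\phi\rangle$.

\begin{lem}[Products at fixed time]\label{prod}
For $0\le s\le\frac12$,
\[
\|P_N(nu)\|_2\ls N^{\kappa+1}\|n\|_{H^{-s}}\|u\|_{H^s}.
\]
\end{lem}

\begin{proof}
By duality we must show that $\|u\phi\|_{H^s}\ls N^{\kappa+1}\|u\|_{H^s}$ when
$\phi$ has frequency $N$ and $\|\phi\|_2=1$. Recall that
$\kappa+1=\max\{\frac32,\frac d2\}$. By Bernstein's inequality,
\[
\|\phi P_{\le64N}u\|_{H^s}\ls N^s\|P_{\le64N}u\|_\infty\ls N^{\kappa+1}\|u\|_{H^s}.
\]
The products $\phi u_M$ with $M>64N$ are supported where $|\xi|\sim M$. Their
sum therefore has $H^s$ norm
$\ls\|\phi\|_\infty\|u\|_{H^s}\ls N^{d/2}\|u\|_{H^s}$.
\end{proof}

This lemma and dominated convergence in time justify all the Littlewood--Paley
expansions of products made below.

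\begin{lem}[Unbalanced interactions]\label{unbal}
Let $u$ and $v$ have frequencies $M$ and $N$, with $N\ll M$. For any complex
valued $n$,
\[
|\T_I(n,u,v)|+|\T_I(n,v,u)|\ls
N^\kappa M^{-1}\|n\|_{Y_M(I)}\|u\|_{S(I)}\|v\|_{S(I)}.
\]
\end{lem}

\begin{proof}
By conjugation it suffices to treat the first form. Normalize the three norms
to be $1$. Extend $u$ and $v$ by zero, and extend $n$ continuously by constants
on either side of $I$. Let $R_L$ be the multiplier $\chi(\tau/L)$ in the time
variable. It is uniformly bounded on all mixed Lebesgue spaces. Put
\[
u^\flat=R_{M^2/16}u,\qquad v^\flat=R_{M^2/128}v,\qquad n^\flat=R_{M^2/128}n,
\]
and let $u^\sharp=u-u^\flat$, $v^\sharp=v-v^\flat$, $n^\sharp=n-n^\flat$.

On the Fourier support of $u^\flat$ we have $|\tau|\le M^2/8$ and
$|\xi|^2\ge M^2/4$. On that of $v^\sharp$ we have $|\tau|\ge M^2/128$ and
$|\xi|^2\le M^2/1024$. In both cases $|\tau+|\xi|^2|\gtrsim M^2$, so Lemma
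\ref{V2}(c) gives
\[
\|u^\flat\|_{L^2L^2}+\|v^\sharp\|_{L^2L^2}\ls M^{-1}.
\]
We also have
\[
\|n^\sharp\|_{L^\infty L^2}\ls M^{-2}\|\partial_tn\|_{L^\infty L^2}\le M^{-1}.
\]

The function $n^\flat\overline{v^\flat}$ has temporal frequencies
$|\tau|\le M^2/32$, while $u^\sharp$ has $|\tau|\ge M^2/16$. Hence
$\T_\R(n^\flat,u^\sharp,v^\flat)=0$, and
\[
\T_I(n,u,v)=\T_\R(n,u^\flat,v)+\T_\R(n,u^\sharp,v^\sharp)
+\T_\R(n^\sharp,u^\sharp,v^\flat).
\]
Let $\frac1p=\frac12-\frac1r$. By H\"older's inequality the three terms are
bounded, up to a constant, by
\[
\|u^\flat\|_{L^2L^2}\|v\|_{L^2L^\infty},\qquad
\|u\|_{L^2L^r}\|v^\sharp\|_{L^2L^p},\qquad
M^{-1}\|u\|_{L^2L^2}\|v\|_{L^2L^\infty}.
\]
Bernstein's inequality gives $\|v\|_{L^2L^\infty}\ls N^{d/r}$ and
$\|v^\sharp\|_{L^2L^p}\ls N^{d/r}M^{-1}$. So each term is $\ls N^\kappa M^{-1}$.
\end{proof}

When $d\ge4$, the balanced interactions only require H\"older's inequality and
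the embedding $H^{\ell_d}\subset L^{d/2}$:
\begin{equation}\label{holder}
|\T_I(n,u,v)|\ls\|n\|_{L^\infty H^{\ell_d}}\|u\|_{S(I)}\|v\|_{S(I)}\qquad(d\ge4).
\end{equation}
For $d\le3$ we need a deeper estimate. For dyadic $L\ge1$, let $Q_L$ be the
smooth dyadic projection to $\langle\tau+|\xi|^2\rangle\sim L$, and set
\[
\|u\|_{X^S_{\sigma,b}}^2=\sum_NN^{2\sigma}
\Big(\sum_LL^b\|Q_LP_Nu\|_{L^2L^2}\Big)^2.
\]
Define $X^W_{\sigma,b}$ likewise, with $\tau-|\xi|$ in place of $\tau+|\xi|^2$.
The following is a special case of \cite[Theorem 3.1]{BH}.

\begin{lem}[Bejenaru--Herr]\label{BHlem}
Let $d=3$ and $\sigma>0$. With all norms understood as restriction norms on
$(0,1)\times\R^3$,
\[
\|Zu\|_{X^S_{\sigma,-1/2}}+\|\bar Zu\|_{X^S_{\sigma,-1/2}}
\ls\|Z\|_{X^W_{\sigma-1/2,1/2}}\|u\|_{X^S_{\sigma,1/2}}.
\]
\end{lem}

\begin{lem}[Trilinear estimate in low dimensions]\label{tri}
Let $d\le3$ and $0<\ep<1$. If $Z,u,v$ have frequencies $K,N_1,N_2$, then
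\[
|\T_I(Z,u,v)|+|\T_I(\bar Z,u,v)|\ls_\ep
|I|^{\ep/4}K^{-\frac12+\ep}\|Z\|_{W(I)}\|u\|_{S(I)}\|v\|_{S(I)}.
\]
\end{lem}

\begin{proof}
By conjugation it suffices to treat the first form. We may assume that the
three norms equal $1$ and that $I\subset[\frac14,\frac34]$. We may also assume
$N_1\ls KN_2$, since otherwise the form vanishes.

Extend $e^{-itD}Z$, $e^{-it\Delta}u$ and $e^{-it\Delta}v$ by zero. Convolve them
in time with $K^4\theta(K^4t)$, where $\theta\ge0$ is smooth, has integral $1$
and is supported in $[-\frac18,\frac18]$. Applying the propagators again, we
obtain functions $Z',u',v'$ that are supported in $\frac18\le t\le\frac78$ and
bounded in $L^\infty L^2$. By Lemma \ref{V2}(c) they differ from $Z,u,v$ by
$O(K^{-2})$ in $L^2L^2$. Bernstein's inequality for the first factor now gives
\[
|\T_I(Z,u,v)-\T_\R(Z',u',v')|\ls K^{3/2}K^{-2}=K^{-1/2}.
\]
Lemma \ref{V2}(c) also gives
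\[
\sum_LL^{1/2}\|Q_Lu'\|_{L^2L^2}\ls\sum_L(1+K^{-4}L)^{-1}\ls\log(2K).
\]
The same bound holds for $v'$, and for $Z'$ with the wave modulation.

Suppose $d=3$. Pair an extension of $Z'u'$ provided by Lemma \ref{BHlem} with
$v'$, which is supported in $0<t<1$. This yields
\begin{equation}\label{BHuse}
|\T_\R(Z',u',v')|\ls K^{\sigma-\frac12}(N_1/N_2)^\sigma\log^3(2K)
\ls K^{3\sigma-\frac12}.
\end{equation}
If $d<3$, multiply each of $Z',u',v'$ by a fixed Schwartz function $\phi$ of
$3-d$ additional variables. Choose $\phi\ge0$ nonzero, with Fourier support in
the unit ball. Frequencies and modulations change by $O(1)$, and the form is
multiplied by $\int\phi^3>0$. Hence \eqref{BHuse} holds in this case too.

Taking $\sigma=\ep/6$, we find $|\T_I(Z,u,v)|\ls K^{-1/2+\ep/2}$. The lemma
follows by taking the geometric mean of this bound and \eqref{triv}, with
weight $\ep/4$ on the latter.
\end{proof}

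\section{Statements of main results}\label{sec3}

We first make the notion of solution precise.

\begin{defn}[Solution]
Let $I$ be an interval, and let $(s,\ell)$ satisfy \eqref{sense}. A
\emph{solution of class $(s,\ell)$} on $I$ is a pair $(u,n)$, with $n$ real, such
that
\[
(u,n,\partial_tn)\in L^\infty_{\mathrm{loc}}(I;H^s\times H^\ell\times H^{\ell-1})
\]
and the two equations of (Z) hold in the sense of distributions.
\end{defn}

\begin{rem}\label{weakc}
The equations show that $(u,n,\partial_tn)$ is locally Lipschitz with values in
$H^{-k}$ for large $k$, after modification on a null set of times. We always use
this representative. It is weakly continuous in
$H^s\times H^\ell\times H^{\ell-1}$, so its data are defined at every time. Its
Littlewood--Paley pieces are locally Lipschitz with values in $L^2$.
\end{rem}

Our result in high dimensions is the following.

\begin{thm}[Unconditional uniqueness, $d\ge4$]\label{thmA}
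Let $\sigma>0$ if $d=4$, and $\sigma=0$ if $d\ge5$. Let $t_0\in I$, and prescribe
data at $t_0$ in $H^{s_d}\times H^{\ell_d}\times H^{\ell_d-1}$. There is at most
one solution of class $(\sigma,\ell_d)$ on $I$ with these data such that
\[
(n,\partial_tn)\in C(I;H^{\ell_d}\times H^{\ell_d-1}).
\]
Any such solution satisfies $u\in C(I;H^{s_d})$ and \eqref{aux}.
\end{thm}

In low dimensions no strong continuity in time is needed.

\begin{thm}[Unconditional uniqueness, $d\le3$]\label{thmB}
Let $1\le d\le3$, $s>0$, $\ell>-\frac12$ and $s+\ell\ge0$. Two solutions of
class $(s,\ell)$ on $I$ that have the same data at one time coincide on $I$.
\end{thm}

Every pair in \eqref{range4} has $s\ge s_d$ and $\ell\ge\ell_d$, and every pair
in \eqref{range3} has $s>0$. We therefore obtain the following.

\begin{cor}
Suppose that $d\ge4$ and \eqref{range4} holds, or that $d\le3$ and
\eqref{range3} holds with $s+\ell\ge0$. Then \textup{(Z)} has at most one
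solution in $C(I;H^s\times H^\ell\times H^{\ell-1})$ with given data.
\end{cor}

Both proofs use the first order form of the wave equation. Set
$V=n-i\Lambda^{-1}\partial_tn$. Then $n=\re V$ and
\begin{equation}\label{first}
(i\partial_t+D)V=\Lambda^{-1}\Delta|u|^2+\mathcal RV,\qquad
\mathcal RV=\Lambda^{-1}\re V+(D-\Lambda)V.
\end{equation}
The operator $\mathcal R$ is bounded on $L^2$ and commutes with $P_K$. Since
$\partial_tn=-\Lambda\im V$, we have
\begin{equation}\label{slow}
\|n_K\|_{Y_K(J)}\ls\|V_K\|_{L^\infty(J;L^2)}.
\end{equation}
This bound on $\partial_tn$ does not involve the nonlinearity.

If $(\tilde u,\tilde n)$ is a second solution, then $w=u-\tilde u$,
$Z=V-\tilde V$ and $m=\re Z$ satisfy
\begin{equation}\label{diff}
\begin{split}
(i\partial_t+\Delta)w&=nw+m\tilde u,\\
(i\partial_t+D)Z&=\Lambda^{-1}\Delta(w\bar u+\tilde u\bar w)+\mathcal RZ,
\end{split}
\end{equation}
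and \eqref{slow} holds for $(m,Z)$ as well.

The system is invariant under time translation and under
$(u,n)(t)\mapsto(\bar u,n)(-t)$. By Remark \ref{weakc}, the set of times at
which the data of two solutions agree is closed. For uniqueness it therefore
suffices to show that solutions which agree at $t=0$ agree on some interval
$[0,T]$. From now on, implicit constants may depend on the solutions.

\section{Uniqueness in dimensions $d\ge4$}\label{sec4}

In this section $s=s_d$ and $\ell=\ell_d$, so that
\[
\kappa=\ell+1=s+\tfrac12\ge1.
\]
All solutions are as in Theorem \ref{thmA}, on an interval $I$ with left
endpoint $0$, and $u(0)\in H^s$.

\subsection{Space-time bounds}
We first show that the potential is a small perturbation on short intervals.

\begin{lem}\label{pot}
For every $\ep>0$ there is $T_\ep>0$ with the following property. If
$J\subset I$, $|J|\le T_\ep$ and $w\in L^\infty(J;L^2)$, then
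\[
\|P_N(nw)\|_{S^*(J)}\le\ep\sum_{N_1}e_\kappa(N,N_1)\|w_{N_1}\|_{S(J)}
\qquad\text{for all }N.
\]
\end{lem}

\begin{proof}
Let $\delta>0$. The set $V(I)$ is compact in $H^\ell$, so there is $K_0$ with
\[
\|(1-P_{\le K_0})V\|_{L^\infty H^\ell}\le\delta.
\]
Write $n=n'+n''$, where $n'=P_{\le K_0}n$. Let $v$ have frequency $N$, with
$\|v\|_{S(J)}\le1$. Then
\[
|\T_J(n'',w_{N_1},v)|\ls\delta\,e_\kappa(N,N_1)\|w_{N_1}\|_{S(J)}.
\]
For a balanced pair this is \eqref{holder}. For an unbalanced pair, only the
pieces $n''_K$ with $K\sim\max\{N,N_1\}$ contribute. As in \eqref{slow}, they
satisfy $\|n''_K\|_{Y_K}\ls\delta K^{-\ell}$. The claim then follows from Lemma
\ref{unbal}, because $\ell+1=\kappa$.

The form $\T_J(n',w_{N_1},v)$ vanishes unless $K_0^{-1}\ls N_1/N\ls K_0$. Since
$n'$ is bounded, this form is at most
$C(K_0)|J|\,e_\kappa(N,N_1)\|w_{N_1}\|_{S(J)}$. Choose first $\delta$ and then
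$T_\ep$ small.
\end{proof}

\begin{prop}\label{up4}
We have $\sum_NN^{2s}\|u_N\|_{S(I)}^2<\infty$.
\end{prop}

\begin{proof}
We start with a bound at negative regularity. The hypothesis on $\sigma$ says
that $1-\sigma<\kappa$. Put $\gamma=\frac12(\kappa+1-\sigma)$, so that
$1-\sigma<\gamma<\kappa$. We have $\|u_N\|_{L^\infty L^2}\ls N^{-\sigma}$, and
Lemma \ref{prod} with exponent $0$ gives
\[
\|(i\partial_t+\Delta)u_N\|_{L^\infty L^2}\ls N^{\kappa+1}.
\]
By Lemma \ref{V2}(b), $\|e^{-it\Delta}u_N\|_{V^2}\ls N^\gamma$. By Bernstein's
inequality, $\|u_N\|_{L^2L^r}\ls N^{1-\sigma}$. Hence
\begin{equation}\label{rough}
\|u_N\|_{S(I)}\ls N^\gamma.
\end{equation}

Fix $\mu$ with $\max\{\gamma,s\}<\mu<\kappa$. Let $J=I\cap[0,T_\ep]$, and set
\[
a_N=\|u_N\|_{S(J)},\qquad A_N=\sup_{N'}e_\mu(N,N')a_{N'}.
\]
Each $A_N$ is finite by \eqref{rough}. Lemmas \ref{lin} and \ref{pot} give
\[
a_{N'}\ls\|u_{N'}(0)\|_2+\ep\sum_{N_1}e_\kappa(N',N_1)a_{N_1}.
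\]
Multiply by $e_\mu(N,N')$ and use
\[
e_\mu(N,N')e_\kappa(N',N_1)\le e_{\kappa-\mu}(N',N_1)e_\mu(N,N_1).
\]
Taking the supremum over $N'$, we obtain
\[
A_N\ls\sup_{N'}e_\mu(N,N')\|u_{N'}(0)\|_2+\ep A_N,
\]
with a constant that depends only on $d$ and $\mu$. Fix $\ep$ so small that the
last term can be absorbed. Then
\[
N^sa_N\ls\sum_{N'}e_{\mu-s}(N,N')(N')^s\|u_{N'}(0)\|_2.
\]
The right side is square summable by Young's inequality.

In particular $u\in C(J;H^s)$, so the argument can be restarted from the right
endpoint of $J$ with the same $T_\ep$. Finitely many steps cover $I$, and Lemma
\ref{V2}(a) finishes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thmA}}
Proposition \ref{up4} gives $u\in C(I;H^s)$. Since $2\le r<\infty$, the
Littlewood--Paley inequality gives \eqref{aux}. By iteration and time reversal
these conclusions extend to the whole interval of existence.

Now let two solutions agree at $t=0$. By Proposition \ref{up4},
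\[
c_N:=N^s\big(\|u_N\|_{S(I)}+\|\tilde u_N\|_{S(I)}\big)\to0\qquad(N\to\infty).
\]
On $J=[0,T]\subset I$ we measure the difference by
\[
\alpha=\sup_NN^{1/4}\|w_N\|_{S(J)},\qquad
\beta=\sup_KK^{-1/4}\|Z_K\|_{L^\infty(J;L^2)}.
\]
Both are finite, since $s\ge\frac12$ and $\ell\ge0$.

\emph{Step 1. The wave equation.}
Fix $t\in J$ and $\phi$ with $\|\phi\|_2=1$, and put
\[
\psi(t')=\Lambda^{-1}\Delta P_Ke^{i(t'-t)D}\phi.
\]
Then $\|\psi\|_{Y_K}\ls K$ and $\|\psi\|_{L^\infty H^\ell}\ls K^\kappa$.
Duhamel's formula for \eqref{diff} gives
\[
|\langle Z_K(t),\phi\rangle|\le|\T_{[0,t]}(\bar\psi,w,u)|
+|\T_{[0,t]}(\bar\psi,\tilde u,w)|+CTK^{1/4}\beta.
\]
Expand $w,u,\tilde u$ dyadically. By \eqref{holder}, the balanced pairs
contribute
\[
\ls K^\kappa\sum_{N\gtrsim K}N^{-\frac14-s}\alpha\ls K^{1/4}\alpha.
\]
By Lemma \ref{unbal}, the unbalanced pairs contribute
\[
\ls\sum_{N\ls K}N^\kappa\big(N^{-\frac14}K^{-s}+N^{-s}K^{-\frac14}\big)\alpha
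\ls K^{1/4}\alpha.
\]
Thus, for small $T$,
\begin{equation}\label{ba}
\beta\ls\alpha.
\end{equation}

\emph{Step 2. The Schr\"odinger equation.}
For $T\le T_\ep$, Lemma \ref{pot} gives
\[
N^{1/4}\|P_N(nw)\|_{S^*(J)}\ls\ep\alpha.
\]
For the other term, let $v$ have frequency $N$, with $\|v\|_{S(J)}\le1$. Using
\eqref{holder}, Lemma \ref{unbal} and \eqref{slow}, we find
\[
|\T_J(m,\tilde u_{N_1},v)|\ls\beta c_{N_1}N_1^{-s}\times
\begin{cases}
N^{\ell+\frac14},&(N,N_1)\text{ balanced},\\
N_1^\kappa N^{-\frac34},&N_1\ll N,\\
N^\kappa N_1^{-\frac34},&N\ll N_1.
\end{cases}
\]
In all three cases the right side is $\ls N^{-1/4}e_{1/2}(N,N_1)c_{N_1}\beta$.
Put
\[
c_N^*=\sum_{N_1}e_{1/2}(N,N_1)c_{N_1}.
\]
This sequence is independent of $T$ and tends to $0$. On the other hand, Lemma
\ref{prod} gives
\[
\|P_N(m\tilde u)\|_{L^1L^2}\ls
TN^{\kappa+1}\|m\|_{L^\infty H^{-1/2}}\|\tilde u\|_{L^\infty H^{1/2}}
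\ls TN^{\kappa+1}\beta.
\]
Since $w(0)=0$, Lemma \ref{lin} now yields
\[
\alpha\ls\ep\alpha+\beta\sup_N\min\{c_N^*,TN^{\kappa+2}\}.
\]
The supremum tends to $0$ as $T\to0$. Choose first $\ep$ and then $T$ small, and
use \eqref{ba}. We obtain $\alpha\le\frac12\alpha$, and so $\alpha=\beta=0$. \qed

\section{Uniqueness in dimensions $d\le3$}\label{sec5}

Here $\kappa=\frac12$. Under the hypotheses of Theorem \ref{thmB}, the interval
$[-\ell,s]$ meets $(0,\frac12)$. After lowering $s$ and $\ell$ we may therefore
assume
\[
0<s<\tfrac12,\qquad\ell=-s.
\]
A solution of this class on $I$ satisfies
\begin{equation}\label{basic}
\|u_N\|_{L^\infty L^2}\ls N^{-s},\qquad
\|V_K\|_{L^\infty L^2}+\|n_K\|_{Y_K}\ls K^s.
\end{equation}

\subsection{Space-time bounds}
The goal of this subsection is the following estimate.

\begin{prop}\label{up3}
Let $\delta=\frac12\min\{s,\frac12-s\}$. Every solution of class $(s,-s)$ on $I$
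satisfies
\[
\|u_N\|_{S(I)}\ls N^{-\delta},\qquad\|V_K\|_{W(I)}\ls K^{\frac12-\delta}.
\]
\end{prop}

For $a,b>0$ we consider two properties that a fixed solution may have.
\begin{enumerate}
\item[$\mathcal P(a)$:] For all $N$ and all $J\subset I$ with $|J|\le N^{-a}$, we
have $\|u_N\|_{S(J)}\ls N^{-s}$.
\item[$\mathcal Q(b)$:] There are $c>0$ and functions $\Phi^K$ of frequency $K$,
with $n_K=\re\Phi^K$, such that for all $K$ and all $J\subset I$,
\[
K^{-1/2}\|\Phi^K\|_{W(J)}\ls K^{-c}+|J|^{1/2}K^b.
\]
\end{enumerate}
Any $J\subset I$ is the union of at most $1+|J|N^a$ consecutive intervals of
length at most $N^{-a}$. By Lemma \ref{V2}(a), $\mathcal P(a)$ therefore implies
\begin{equation}\label{long}
\|u_N\|_{S(J)}\ls N^{-s}\big(1+|J|^{1/2}N^{a/2}\big)
\qquad\text{for all }J\subset I.
\end{equation}

\begin{lem}[Initial bounds]\label{start}
The properties $\mathcal P(\frac32+s)$ and $\mathcal Q(s)$ hold.
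\end{lem}

\begin{proof}
Lemmas \ref{lin} and \ref{prod} give $\|u_N\|_{S(J)}\ls N^{-s}+|J|N^{3/2}$. This
proves the first claim.

For the second, take $\Phi^K=n_K$. By \eqref{basic},
$\|\partial_t(e^{-itD}n_K)\|_{L^\infty L^2}\ls K^{1+s}$. Lemma \ref{V2}(b) then
gives
\[
\|n_K\|_{W(J)}\ls K^s\big(1+|J|^{1/2}K^{1/2}\big).
\]
This is $\mathcal Q(s)$ with $c=\frac12-s$.
\end{proof}

\begin{lem}[Improving the Schr\"odinger component]\label{impS}
If $\mathcal Q(b)$ holds, then $\mathcal P(a_*)$ holds for every $a_*>2b$.
\end{lem}

\begin{proof}
By Lemma \ref{start} we may assume $a_*<\frac32+s$. Fix $0<\ep<\min\{c,1\}$ with
$b+\ep\le a_*/2$, and put
\[
\eta=\min\{a_*\ep/4,\ \tfrac12-s\}>0.
\]
We claim that, for $a_*<a\le\frac32+s$,
\begin{equation}\label{step}
\mathcal P(a)\quad\Longrightarrow\quad\mathcal P(\max\{a_*,a-2\eta\}).
\end{equation}
Since $\eta$ does not depend on $a$, the lemma follows from Lemma \ref{start}
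after finitely many applications of \eqref{step}.

Assume $\mathcal P(a)$. Let $|J|\le N^{-a_*}$ and $B=1+|J|^{1/2}N^{a/2}$. Let $v$
have frequency $N$, with $\|v\|_{S(J)}\le1$. We estimate
$\sum_{K,N_1}|\T_J(n_K,u_{N_1},v)|$ in three parts, using \eqref{long} in each.

For balanced pairs $(N,N_1)$, write $n_K=\frac12(\Phi^K+\overline{\Phi^K})$.
Lemma \ref{tri} and $\mathcal Q(b)$ bound their contribution by
\[
N^{-s}B\,|J|^{\ep/4}\sum_{K\ls N}K^\ep\big(K^{-c}+|J|^{1/2}K^b\big)
\ls N^{-s-a_*\ep/4}B.
\]
Here we used $|J|^{1/2}N^{b+\ep}\le1$.

For $N_1\ll N$ we have $K\sim N$. Lemma \ref{unbal} and \eqref{basic} give the
bound
\[
\sum_{N_1\ll N}N_1^{1/2}N^{-1}N^sN_1^{-s}B\ls N^{-1/2}B,
\]
because $s<\frac12$.

For $N\ll N_1$ we have $K\sim N_1$, so the factors $K^s$ and $N_1^{-s}$ cancel.
Lemma \ref{unbal} gives the bound
\[
\sum_{N_1\gg N}N^{1/2}N_1^{-1}\big(1+|J|^{1/2}N_1^{a/2}\big)\ls N^{-1/2}B.
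\]
The series converges because $a\le\frac32+s<2$.

Combining these estimates with Lemma \ref{lin} and \eqref{basic}, we get
\[
N^s\|u_N\|_{S(J)}\ls1+N^{-\eta}B\ls1+|J|^{1/2}N^{\frac a2-\eta}.
\]
This proves \eqref{step}.
\end{proof}

\begin{lem}[Improving the wave component]\label{impW}
Let $0<\ep<1$, $J\subset I$ and $L_K=2^{10}K^{2/s}$. Then
\[
K^{-1/2}\|V_K\|_{W(J)}\ls K^{s-\frac12}+K^\ep
\Big(\sum_{N\le L_K}\|u_N\|_{S(J)}\Big)
\Big(\sum_{K\ls N\le L_K}\|u_N\|_{S(J)}\Big).
\]
\end{lem}

\begin{proof}
Apply Lemma \ref{lin} to the $K$-th piece of \eqref{first}. The initial value
and the term $\mathcal RV_K$ contribute $O(K^s)$, by \eqref{basic}. It remains
to bound
\[
K\sum_{N_1,N_2}|\T_J(\bar\psi,u_{N_1},u_{N_2})|,
\]
where $\psi$ has frequency $K$ and $\|\psi\|_{W(J)}\le1$.

If $\max\{N_1,N_2\}>L_K$, only balanced pairs contribute. By \eqref{triv} and
\eqref{basic}, their total is
\[
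\ls K^{5/2}L_K^{-2s}\ls1.
\]
In all other nonzero terms, $K\ls\max\{N_1,N_2\}\le L_K$. Applying Lemma
\ref{tri} to these terms gives the stated bound.
\end{proof}

\begin{proof}[Proof of Proposition \ref{up3}]
Lemmas \ref{start} and \ref{impS} give $\mathcal P(2s+2\ep)$ for every $\ep>0$.
By \eqref{long},
\[
\|u_N\|_{S(J)}\ls N^{-s}+|J|^{1/2}N^\ep\qquad\text{for all }J\subset I.
\]
Insert this into Lemma \ref{impW}. The first sum there is $\ls K^{2\ep/s}$, and
the second is $\ls K^{-s}+|J|^{1/2}K^{2\ep/s}$. Therefore
\[
K^{-1/2}\|V_K\|_{W(J)}\ls K^{s-\frac12}+K^{5\ep/s}\big(K^{-s}+|J|^{1/2}\big).
\]
As $\ep$ can be taken arbitrarily small, $\mathcal Q(b)$ holds for every $b>0$,
now with $\Phi^K=V_K$.

A second application of Lemma \ref{impS} gives $\mathcal P(a)$ for every $a>0$.
Taking $a=s/2$ in \eqref{long}, we obtain $\|u_N\|_{S(I)}\ls N^{-3s/4}$. Finally,
Lemma \ref{impW} with $\ep=s/4$ gives
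\[
K^{-1/2}\|V_K\|_{W(I)}\ls K^{s-\frac12}+K^{-s/2}\ls K^{-\delta}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thmB}}
Let two solutions agree at $t=0$, and let $J=[0,T]\subset I$. Take
$\ep=\delta/2\le\frac1{16}$, and set
\[
\alpha=\sup_NN^\ep\|w_N\|_{S(J)},\qquad\beta=\sup_KK^{-1/2}\|Z_K\|_{W(J)}.
\]
Both are finite, by Proposition \ref{up3} applied to each solution.

If $f$ and $v$ have frequencies $N_1$ and $N$, then
\begin{equation}\label{comb}
|\T_J(n_K,f,v)|\ls T^{\ep/4}K^{-\frac12+\ep}e_{1/2}(N,N_1)
\|V_K\|_{W(J)}\|f\|_{S(J)}\|v\|_{S(J)}.
\end{equation}
For balanced pairs this is Lemma \ref{tri}. For unbalanced pairs, Lemma
\ref{unbal} and \eqref{slow} give the constant $K^{-1/2}e_{1/2}(N,N_1)$. Take
the geometric mean with \eqref{triv}, with weight $\ep/4$ on the latter. Since
$e_{1/2}(N,N_1)\gtrsim K^{-1/2}$, this multiplies the constant by at most
$C(TK^{5/2})^{\ep/4}$, and \eqref{comb} follows. The same estimate holds with
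$(m,Z)$ in place of $(n,V)$.

Apply Lemma \ref{lin} to the first equation in \eqref{diff}. By \eqref{comb} and
Proposition \ref{up3},
\begin{align*}
\|w_N\|_{S(J)}&\ls T^{\ep/4}\sum_{N_1}e_{1/2}(N,N_1)
\sum_{K\ls\max\{N,N_1\}}K^\ep
\big(K^{-2\ep}N_1^{-\ep}\alpha+N_1^{-2\ep}\beta\big)\\
&\ls T^{\ep/4}N^{-\ep}(\alpha+\beta).
\end{align*}
For the second equation in \eqref{diff}, Lemmas \ref{lin} and \ref{tri} and
Proposition \ref{up3} give
\[
K^{-1/2}\|Z_K\|_{W(J)}\ls T\beta+T^{\ep/4}K^\ep
\sum_{\max\{N_1,N_2\}\gtrsim K}N_1^{-\ep}N_2^{-2\ep}\alpha
\ls T^{\ep/4}(\alpha+\beta).
\]
Hence $\alpha+\beta\le CT^{\ep/4}(\alpha+\beta)$, with $C$ independent of $T$.
For small $T$ this forces $\alpha=\beta=0$. \qed

\end{document}
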